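\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\cI{{\mathcal I}}
\newcommand\SetOf[2]{\bigl\{#1 \bigm| #2\bigr\}}
\newcommand\card[1]{\# #1}
\DeclareMathOperator\vol{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Discounts and the uniqueness of critical auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Joswig, Klimm and Spitz (2022) on selling items with uniform valuations: a selling candidate supports at most one critical submodular price schedule, and sold bundles of equal size have equal prices.
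  First, we show that a discount on a critically priced bundle creates a deficiency equal to the volume of the new customers.
  Second, we observe that two distinct critical schedules would differ by such a discount.
\end{abstract}

\maketitle

\section{Introduction}
A seller who owns $n$ items may post a price for every bundle and let the buyer choose.
For one item, the work of Myerson~\cite{Myerson} tells the seller how to maximize the expected revenue.
For several items this is difficult, even if the buyer's values are additive, independent and uniform on $[0,1]$.
Manelli and Vincent~\cite{MV} derived first order conditions for optimal prices.
In the language of Giannakopoulos and Koutsoupias~\cite{GK}, these conditions ask certain polytopes to have \emph{deficiency} zero, which means that their volume balances a weighted part of their boundary.
Prices of this kind are called \emph{critical}.
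The main example is the Straight-Jacket Auction, whose optimality is proved in~\cite{GK} for $n\leq 6$ and conjectured there for all~$n$.

The main theorem of Joswig, Klimm and Spitz~\cite[Theorem~17]{JKS} says that critical submodular prices are unique and symmetric, once a suitable family of bundles to be sold is fixed.
Their proof, which is the only one that we know of, extends work on symmetric prices in \cite[Lemma~6.5 and Appendix~A]{GK}.
It rests on four lemmas about the buyer's regions.
The authors subdivide a cube as well as its upper facets to turn each critical condition into a volume equation.
They then determine the interval of prices which preserve submodularity and argue that the volume is strictly monotone on that interval.
The bundle of all items needs a second pass, with auxiliary prices for the unsold bundles.

Here we reprove that result, as Theorem~\ref{thm:unique}, by comparing two schedules directly.
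On a minimal sold bundle where they disagree, one schedule is a discount of the other.
We sort the buyers who accept the discount by what they bought before.
Those who bought something contribute no deficiency, while those who bought nothing contribute their volume; this is Proposition~\ref{prop:discount}.
So the cheaper schedule is not critical.
The volume equations, the interval of admissible prices and the auxiliary prices are no longer needed.
Since ties are broken towards the largest bundle, we work with a partition into disjoint sets, and the facets need no subdivision of their own.

No outside result is used, but several ingredients are known.
Submodular prices have regions which are products by \cite[Lemma~2]{MV}, and our partition is a half-open variant of this.
Adding up vanishing deficiencies is also the source of the volume equations in \cite{GK,JKS}.
Volume and boundary terms are combined into one signed measure, e.g., by Daskalakis, Deckelbaum and Tzamos~\cite{DDT}.
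The two standard facts on submodular functions which we reprove on the way can be found in Edmonds~\cite{Edmonds} and Topkis~\cite{Topkis}.
What we add is the discount identity and the comparison based on it.

\section{Critical Price Schedules}
\label{sec:critical}
We begin with the definitions from \cite[\S3]{JKS}.
A \emph{bundle} is a subset of $[n]=\{1,\dots,n\}$.
We write $x(K)=\sum_{i\in K}x_i$, and $\pi_K$ is the projection onto the coordinates in~$K$.
The cube $[0,1]^\emptyset$ is a point, of volume one.
A \emph{price schedule} $p$ assigns a real number $p_J$ to each bundle $J$, with $p_\emptyset=0$.
It is \emph{submodular} if $p_{J\cup K}+p_{J\cap K}\leq p_J+p_K$ for all $J$ and~$K$.
The valuations for which $J$ is a best choice form the \emph{region}
\[
  D_J \ = \ \SetOf{x\in[0,1]^n}{x(J)-p_J\geq x(K)-p_K \text{ for all } K\subseteq[n]} \enspace ,
\]
and $J$ is \emph{sold} if $\vol_n D_J>0$.
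As in~\cite{JKS}, all schedules are \emph{normalized}: an unsold bundle $J\neq[n]$ has the price $p_J=\min\{p_K\mid K\supsetneq J\}$.
With $\bar D_J=\pi_J(D_J)$, the \emph{deficiency} of $J$ is
\[
  \delta_n(J) \ = \ \vol_{\card J}\bar D_J \, - \, \frac{1}{n+1}\sum_{i\in J}\vol_{\card J-1}\pi_{J\setminus\{i\}}(\bar D_J) \enspace .
\]
A \emph{selling candidate} is a family $\cI$ of bundles which contains $\emptyset$, $[n]$ and the singletons, and which contains all subsets of each of its members other than~$[n]$.
A schedule is \emph{critical} for $\cI$ if the sold bundles are the members of $\cI$, and $\delta_n(J)=0$ for all nonempty $J\in\cI$; see Remark~\ref{rem:exact} concerning the bundles outside~$\cI$.

For a Borel set $A\subseteq[0,1]^J$ we put
\[
  \mu(A) \ = \ \vol_{\card J}A \, - \, \frac{1}{n+1}\sum_{i\in J}\vol_{\card J-1}\bigl(A\cap\{x_i=1\}\bigr) \enspace .
\]
This is additive on disjoint unions.
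If $L$ is disjoint from $J$, then
\begin{equation}\label{eq:product}
  \mu(A\times W) \ = \ \mu(A)\cdot\vol_{\card L}W \qquad\text{for Borel sets } W\subseteq[0,1)^L \enspace ,
\end{equation}
because $A\times W$ misses the facets $x_i=1$ with $i\in L$.
The following lemma unpacks the definitions.

\begin{lemma}\label{lem:basic}
  Let $p$ be critical for the selling candidate $\cI$.
  \begin{enumerate}[(a)]
  \item We have $p_J\leq p_K$ for $J\subseteq K$, and $p_J=p_{[n]}$ for $J\notin\cI$.
  \item Each bundle $J$ satisfies $\delta_n(J)=\mu(\bar D_J)$ and
    \[
      \bar D_J \ = \ \SetOf{y\in[0,1]^J}{y(J)-p_J\geq y(K)-p_K \text{ for all } K\subseteq J} \enspace .
    \]
  \item We have $p_{\{i\}}=\frac{n}{n+1}$ for all $i\in[n]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $J\subseteq K$.
  If $J$ is sold, any $x\in D_J$ gives $p_K-p_J\geq x(K\setminus J)\geq 0$.
  Otherwise $[n]$ is the only sold bundle containing $J$, so normalization, applied from the top down, gives $p_J=p_K=p_{[n]}$.

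  (b) The inclusion from left to right is clear.
  Conversely, extending $y$ by zeros yields a point $x\in D_J$, since $x(K)-p_K\leq y(K\cap J)-p_{K\cap J}$ by~(a).
  The displayed inequalities stay valid when $y_i$ is raised to~$1$.
  Hence $\pi_{J\setminus\{i\}}(\bar D_J)$ is a copy of $\bar D_J\cap\{y_i=1\}$, and $\delta_n(J)=\mu(\bar D_J)$.

  (c) The set $\bar D_{\{i\}}$ is the nonempty interval $[p_{\{i\}},1]$, whence $0=1-p_{\{i\}}-\frac{1}{n+1}$.
\end{proof}

\section{Discounts and Uniqueness}
\label{sec:discounts}
Suppose that only the items in $I$ are on offer, at prices $q$, and that the price of $I$ itself drops to~$t$.
The set $A_t$ below consists of the buyers who now choose $I$.
The set $N_t$ consists of the new customers among them, who previously preferred to buy nothing.

\begin{proposition}\label{prop:discount}
  Let $q$ be submodular and critical for the selling candidate $\cI$.
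  For a nonempty bundle $I\in\cI$ and $t<q_I$ let
  \begin{align*}
    A_t \ &= \ \SetOf{x\in[0,1]^I}{x(I)-t\geq x(K)-q_K \text{ for all } K\subseteq I} \enspace ,\\
    N_t \ &= \ \SetOf{x\in[0,1]^I}{x(I)\geq t \,,\ x(K)<q_K \text{ for all } \emptyset\neq K\subseteq I} \enspace .
  \end{align*}
  Then $\mu(A_t)=\vol_{\card I}N_t>0$.
\end{proposition}
\begin{proof}
  For $x\in[0,1]^I$ consider the utility $g(K)=x(K)-q_K$ of the bundles $K\subseteq I$.
  Submodularity says that
  \begin{equation}\label{eq:super}
    g(J)+g(K) \ \leq \ g(J\cap K)+g(J\cup K) \enspace .
  \end{equation}
  So the union of two maximizers of $g$ is a maximizer, and there is one maximizer $J(x)$ which contains all others.
  We have $J(x)=J$ if and only if
  \begin{equation}\label{eq:largest}
    g(K)\leq g(J) \ \text{ for } K\subseteq J \qquad\text{and}\qquad g(K)<g(J) \ \text{ for } J\subsetneq K\subseteq I \enspace .
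  \end{equation}
  Indeed, these conditions are necessary, and with \eqref{eq:super} they imply $g(K)<g(J)$ for every $K\not\subseteq J$.

  Write $x=(y,z)$ with $y\in[0,1]^J$ and $z\in[0,1]^{I\setminus J}$.
  By Lemma~\ref{lem:basic}(b), the first half of \eqref{eq:largest} means $y\in\bar D_J$.
  The second half involves only $z$, and so does the condition $x(I)-t\geq g(J)$ for membership in~$A_t$.
  Sorting by $J(x)$ therefore partitions $A_t$ into the sets $\bar D_J\times W_J$ for $J\subseteq I$, where
  \[
    W_J \ = \ \SetOf{z\in[0,1]^{I\setminus J}}{z(I\setminus J)\geq t-q_J \,,\ z(K\setminus J)<q_K-q_J \text{ for } J\subsetneq K\subseteq I} \enspace .
  \]
  Each $z\in W_J$ satisfies $z_i<q_{J\cup\{i\}}-q_J\leq q_{\{i\}}<1$ for all $i\in I\setminus J$.
  Hence \eqref{eq:product} yields
  \[
    \mu(A_t) \ = \ \sum_{J\subseteq I}\mu(\bar D_J)\cdot\vol_{\card{(I\setminus J)}}W_J \enspace .
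  \]
  For nonempty $J\in\cI$ the first factor vanishes, as $q$ is critical.
  If $J\notin\cI$, then $I=[n]$ and $q_J=q_I$, so the inequality for $K=I$ makes $W_J$ empty.
  This leaves the term $J=\emptyset$, where $\mu(\bar D_\emptyset)=1$ and $W_\emptyset=N_t$.

  To see that $N_t$ has positive volume, let $v$ maximize $v(I)$ subject to $v\geq 0$ and $v(K)\leq q_K$ for all $K\subseteq I$.
  No coordinate of $v$ can be increased, so each $i\in I$ lies in some $K$ with $v(K)=q_K$.
  These bundles attain the maximal utility at $v$, which is zero.
  Thus $J(v)=I$ and $v(I)=q_I>t$.
  By Lemma~\ref{lem:basic} we have $v\in[0,1]^I$ and $q_K>0$ for $K\neq\emptyset$.
  For $\theta<1$ close to~$1$ we get $\theta v(I)>t$ and $\theta v(K)<q_K$ for all nonempty $K\subseteq I$.
  So $N_t$ contains a neighborhood of $\theta v$ in the cube.
\end{proof}

\begin{figure}[th]
  \begin{tikzpicture}[scale=0.85]
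    \fill[gray!15] (4,1.17)--(6,1.17)--(6,6)--(1.17,6)--(1.17,4)--cycle;
    \fill[gray!40] (4,0.3) rectangle (6,1.17);
    \fill[gray!40] (0.3,4) rectangle (1.17,6);
    \fill[orange!50] (4,0.3)--(4,1.17)--(1.17,4)--(0.3,4)--cycle;
    \draw (0,0) rectangle (6,6);
    \draw[very thick,blue] (4,0)--(4,1.17)--(1.17,4)--(0,4);
    \draw[very thick,blue] (4,1.17)--(6,1.17);
    \draw[very thick,blue] (1.17,4)--(1.17,6);
    \draw[thick,dashed] (6,0.3)--(4,0.3)--(0.3,4)--(0.3,6);
    \node at (4.2,4.2) {$D_{\{1,2\}}$};
    \node at (2.37,2.37) {\small $N_t$};
    \node[below] at (4,0) {$2/3$};
    \node[below] at (6,0) {$1$};
    \node[left] at (0,4) {$2/3$};
    \node[left] at (0,6) {$1$};
  \end{tikzpicture}
  \caption{A discount for two items. The solid lines separate the regions of $q$, and $A_t$ lies above the dashed line.}
  \label{fig:discount}
\end{figure}

\begin{example}
  For $n=2$ the prices $q_{\{1\}}=q_{\{2\}}=2/3$ and $q_{\{1,2\}}=(4-\sqrt2)/3$ are critical.
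  A small discount $h$ on the pair enlarges $D_{\{1,2\}}$ by two rectangles and the trapezoid $N_t$; see Figure~\ref{fig:discount}.
  Each rectangle has area $h/3$ and meets the upper boundary in a segment of length $h$, so it contributes $h/3-h/3=0$ to $\mu(A_t)$.
  The trapezoid contributes its area.
\end{example}

We can now prove the theorem of Joswig, Klimm and Spitz.

\begin{theorem}[{\cite[Theorem~17]{JKS}}]\label{thm:unique}
  Let $\cI$ be a selling candidate.
  Then at most one submodular price schedule is critical for $\cI$.
  In such a schedule, any two members of $\cI$ of the same cardinality have the same price.
\end{theorem}
\begin{proof}
  Let $p$ and $q$ be submodular and critical for selling candidates $\cI$ and $\cI'$, respectively.
  We claim that $p_I=q_I$ for each $I\in\cI$ such that $\cI$ and $\cI'$ contain the same subsets of~$I$.

  Let $I$ be an inclusion-minimal counterexample, say with $t:=p_I<q_I$.
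  By Lemma~\ref{lem:basic}(b), the set $\bar D_I$ of the schedule $p$ and the set $A_t$ of the schedule $q$ are cut out of $[0,1]^I$ by
  \[
    x(I\setminus K) \ \geq \ t-p_K \qquad\text{and}\qquad x(I\setminus K) \ \geq \ t-q_K \enspace ,
  \]
  respectively, where $K\subseteq I$.
  If $K\in\cI\setminus\{I\}$, the two inequalities coincide by minimality.
  Otherwise either $K=I$, or $K$ is unsold and $I=[n]$.
  Then $p_K=t$ and $q_K=q_I>t$, so both inequalities hold on the whole cube.
  Hence $\bar D_I=A_t$.
  But $\mu(\bar D_I)=0$ since $p$ is critical, whereas $\mu(A_t)>0$ by Proposition~\ref{prop:discount}.
  This proves the claim.

  For $\cI'=\cI$ the claim shows that $p$ and $q$ agree on $\cI$, and hence everywhere by Lemma~\ref{lem:basic}(a).
  Finally, let $I,J\in\cI$ be distinct and of equal cardinality, so that neither is~$[n]$.
  Pick a permutation $\sigma$ of the items with $\sigma(I)=J$.
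  The schedule $q_K:=p_{\sigma(K)}$ is submodular and critical for $\cI':=\sigma^{-1}(\cI)$, and both candidates contain all subsets of~$I$.
  The claim gives $p_I=q_I=p_J$.
\end{proof}

\begin{remark}
  The volume equations were not needed above, but they are the special case $t=0$ of Proposition~\ref{prop:discount}.
  Since $A_0=[0,1]^I$, we obtain
  \[
    \vol_{\card I}\SetOf{x\in[0,1]^I}{x(K)<q_K \text{ for all } \emptyset\neq K\subseteq I} \ = \ 1-\frac{\card I}{n+1} \enspace .
  \]
  Equations of this form define the Straight-Jacket Auction in~\cite{GK}, and they are used to compute its prices in \cite[\S5]{JKS}.
  So the constructive content of the original proof is retained.
\end{remark}

\begin{remark}\label{rem:exact}
  The definition in \cite{JKS} explicitly asks only that the members of $\cI$ are sold.
  That no other bundle is sold is imposed in the proof given there, and uniqueness requires it.
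  To see this, let $n=3$ and let $\cI$ consist of all bundles except the pairs.
  The Straight-Jacket prices for one, two and three items are approximately $(0.75,\,1.146,\,1.226)$, and they sell every bundle; see \cite[Table~1]{JKS}.
  The prices $(3/4,\,s,\,s)$, where $s\approx 1.218$ solves $s^3-3(s-3/4)^3=3/2$, sell just the members of~$\cI$.
  Both schedules are submodular and have deficiency zero on $\cI\setminus\{\emptyset\}$.
  If further bundles may be sold, our proof still shows that the prices on $\cI\setminus\{[n]\}$ are unique and depend only on the cardinality, because for $I\neq[n]$ all subsets of $I$ lie in~$\cI$.
\end{remark}

\section{Conclusion}
Critical submodular prices are unique because a discount attracts new customers, while its effect on the old ones cancels.
In the comparison above, submodularity enters only for the schedule which charges more for~$I$.
This suggests asking whether the other schedule needs it at all.
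\begin{question}
  Suppose that a selling candidate has a critical schedule which is submodular.
  Can it also have a critical schedule which is not submodular?
\end{question}

\begin{thebibliography}{9}

\bibitem{DDT}
C.~Daskalakis, A.~Deckelbaum, and C.~Tzamos, \emph{Strong duality for a multiple-good monopolist}, Econometrica \textbf{85} (2017), 735--767.

\bibitem{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, pp.~69--87.

\bibitem{GK}
Y.~Giannakopoulos and E.~Koutsoupias, \emph{Duality and optimality of auctions for uniform distributions}, SIAM J. Comput. \textbf{47} (2018), 121--165.

\bibitem{JKS}
M.~Joswig, M.~Klimm, and S.~Spitz, \emph{Generalized permutahedra and optimal auctions}, SIAM J. Appl. Algebra Geom. \textbf{6} (2022), 711--739.
All references are to the preprint arXiv:2108.00979.

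\bibitem{MV}
A.~M. Manelli and D.~R. Vincent, \emph{Bundling as an optimal selling mechanism for a multiple-good monopolist}, J. Econom. Theory \textbf{127} (2006), 1--35.

\bibitem{Myerson}
R.~B. Myerson, \emph{Optimal auction design}, Math. Oper. Res. \textbf{6} (1981), 58--73.

\bibitem{Topkis}
D.~M. Topkis, \emph{Minimizing a submodular function on a lattice}, Oper. Res. \textbf{26} (1978), 305--321.

\end{thebibliography}

\end{document}
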